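\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Lad}{\mathsf{Lad}}
\newcommand{\Blk}{\mathsf{Blk}}
\newcommand{\Pos}{\mathsf{Pos}}

\title{Classifying Probability Logics\\ along the Additive--Multiplicative Divide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ibeling, Icard, Mierzewski and Moss\'e found that several additive probability logics are $\NP$-complete, while several multiplicative ones are $\ER$-complete. We prove that this divide is exhaustive. Take any finite set of semialgebraic predicates of the joint distribution of events. Satisfiability in the resulting logic is in $\mathsf P$ if all the predicates are constant, $\NP$-complete if they are all semilinear and not all constant, and $\ER$-complete in every other case. The language need not contain equality, comparison, addition or constants. In particular, independence alone is $\ER$-complete. In fact, any one non-semilinear predicate can simulate every strict polynomial inequality. The lower bound extends to o-minimal predicates. We also show that a logic in this space has an axiomatization with boundedly many atoms per axiom exactly when its predicates depend only on which events are null. This proves the conjecture that comparative conditional probability is not finitely axiomatizable.
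\end{abstract}

\section{Introduction}

A judgment about uncertain events can take many forms. One event may be called likelier than another, independent of it, evidence for it, or strongly correlated with it. Each choice of primitive judgments gives a logic, and one would like to read the difficulty of that logic off the primitives themselves.

\subsection{Probing the Divide}

Satisfiability for linear inequalities between probabilities is $\NP$-complete \citep{FHM}. For polynomial inequalities, and for comparisons of conditional probabilities, it is complete for $\ER$, the class of problems reducible to the existential theory of the reals \citep{MII}. \citet{IIMM} organized such results around a distinction between additive and multiplicative systems. They showed that $\ER$-completeness already holds for a language of independence and equality statements, and for a language of confirmation and equality statements. They also proved that comparative probability is not finitely axiomatizable, and conjectured the same for its conditional counterpart (their \S1.4).

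These results concern a list of particular languages. Subsequent work has added summation operators, causal terms and constraints on models, while keeping to basic, linear or polynomial terms \citep{ZBL,DZBL,BDLZ}. It leaves open whether some other nonlinear primitive might be cheaper than multiplication, especially in a language too poor to say that two probabilities are equal.

\subsection{Overview of Results}

We show that there is no such primitive, unless $\NP=\ER$. Theorem~\ref{main} determines the complexity of every logic generated by finitely many semialgebraic predicates. Theorem~\ref{express} shows that the same boundary marks an unconditional difference in expressive power. Theorem~\ref{axioms} settles the axiomatic question throughout this space, including the conjecture above.

The closest general hardness result is due to \citet{MS}. They prove $\ER$-completeness for real constraint problems with one curved equation in two variables, or with one convex and one concave inequality. They assume exact addition, nonnegativity constraints and a small constant, together with regularity and rationality conditions on the curve at the origin. We are given none of these. Moreover, our predicates have arbitrary arity, and their curved part may have high codimension or lie inside an irrational subspace.

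In model theory, \citet{MPP} showed that a non-semilinear semialgebraic set defines multiplication on an interval, given the ordered vector space structure and arbitrary quantifiers. We borrow from that tradition the idea of multiplying slopes, but must carry it out existentially and without exact addition. Splitting events by fresh letters goes back to the polarization method of \citet{KPS} and \citet{Burgess}. Refuting finite axiomatizability by a structure that is representable locally but not globally is the method of \citet{SS}, also used by \citet{IIMM}.

\subsection{Roadmap}

We define the languages and state the theorems in \S\ref{space}. In \S\ref{additive} we extract strict linear inequalities from almost any predicate, and use them to settle axiomatizability. In \S\ref{mult} we extract polynomial inequalities from any nonlinear predicate. Examples follow in \S\ref{summary}, and open questions in \S\ref{open}.

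\section{A Space of Probabilistic Languages}\label{space}

\subsection{Syntax and Semantics}

Fix infinitely many proposition letters. A model is a probability space with an event for each letter, and $\prob(\alpha)$ is the probability of the Boolean formula $\alpha$. Let $\Delta_m$ be the simplex of probability vectors in $\R^m$. The \emph{law} of $\alpha_1,\dots,\alpha_k$ is the point of $\Delta_{2^k}$ that lists, in a fixed order, the probabilities of the conjunctions $\pm\alpha_1\wedge\dots\wedge\pm\alpha_k$.

\begin{definition}[Languages]
A $k$-ary \emph{predicate} is a set $R\subseteq\Delta_{2^k}$. The \emph{atom} $R(\alpha_1,\dots,\alpha_k)$ is true in a model when the law of its arguments lies in $R$. An \emph{$R$-literal} is such an atom or its negation. For a set $\Gamma$ of predicates, $\Lang_\Gamma$ consists of the Boolean combinations of their atoms, and $\SAT_\Gamma$ is its satisfiability problem.
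\end{definition}

The languages $\Lang_{\rm comp}$, $\Lang_{\rm ind}$, $\Lang_{\rm confirm}$, $\Lang_{\rm cond}$ and $\Lang_{\rm quad}$ of \citet{IIMM} all have this form, with $\Gamma$ finite.

\begin{definition}[Kinds of predicate]
A set is \emph{semilinear} if it is a Boolean combination of half-spaces with real coefficients. It is \emph{semialgebraic} if it is a Boolean combination of polynomial inequalities with integer (equivalently, real algebraic) coefficients. It is \emph{tame} if it is definable, with parameters, in some o-minimal expansion of the real field.

The \emph{colour} of a point records whether it lies in $R$. An \emph{open face} of $\Delta_m$ is the set of points with a given support. A predicate is \emph{graded} if its colour is nonconstant on some open face.
\end{definition}

Semialgebraic sets are tame, and non-semilinear predicates are graded. An ungraded predicate depends only on which events are null.

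\begin{definition}[Capturing]\label{capture}
$R$ \emph{captures} $S\subseteq[0,1]^n$ if there is a conjunction $\Phi$ of $R$-literals, in letters $A_1,\dots,A_n$ and some auxiliary letters, such that:
\begin{enumerate}
\item[(a)] every model of $\Phi$ has $(\prob(A_1),\dots,\prob(A_n))\in S$;
\item[(b)] whenever the $A_i$ are Borel subsets of $[0,1]$ whose vector of Lebesgue measures lies in $S$, the auxiliary letters can be interpreted by Borel sets so that $\Phi$ holds.
\end{enumerate}
\end{definition}

Captured conditions are closed under conjunction, by keeping auxiliary letters apart. They are closed under existential quantification over $[0,1]$, by declaring a letter auxiliary. We may also substitute arbitrary formulas for the $A_i$.

\begin{definition}[Bounded axiomatizability]
$\Lang_\Gamma$ is \emph{boundedly axiomatizable} if, for some $K$, every valid formula is a tautological consequence of valid formulas having at most $K$ distinct atoms each.
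\end{definition}

A finite set of sound schemes over the base system of \citet{IIMM} gives a bounded axiomatization, since each instance of a scheme has boundedly many atoms. Additional rules, such as polarization, are not allowed here.

\subsection{The Classification}

\begin{theorem}\label{main}
Let $\Gamma$ be a finite set of semialgebraic predicates.
\begin{enumerate}
\item[(i)] If every member of $\Gamma$ is constant, then $\SAT_\Gamma\in\mathsf P$.
\item[(ii)] If every member is semilinear and some member is nonconstant, then $\SAT_\Gamma$ is $\NP$-complete.
\item[(iii)] If some member is not semilinear, then $\SAT_\Gamma$ is $\ER$-complete.
\end{enumerate}
The lower bounds hold for conjunctions of literals of a single predicate. Moreover, satisfiability of conjunctions of $R$-literals is $\ER$-hard for every tame non-semilinear $R$.
\end{theorem}

\begin{theorem}\label{express}
A semialgebraic predicate that is not semilinear captures every semialgebraic set that is open in $[0,1]^n$. A semilinear predicate captures only semilinear sets.
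\end{theorem}

\begin{theorem}\label{axioms}
Let $\Gamma$ be a finite set of tame predicates. Then $\Lang_\Gamma$ is boundedly axiomatizable if and only if no member of $\Gamma$ is graded.
\end{theorem}

\subsection{Notation and Background}

A \emph{partition} is a tuple $\pi=(\pi_1,\dots,\pi_m)$ of logically exclusive and exhaustive formulas, called \emph{cells}. Cells may be $\bot$. Every partition with $2^k$ cells is generated, up to equivalence, by $k$ disjunctions of its cells. We write $R[\pi]$ for the corresponding atom.

A \emph{fresh partition} has cells $B_1,\ \neg B_1\wedge B_2,\ \dots,\ \neg B_1\wedge\dots\wedge\neg B_{m-1}$, where the $B_i$ are new letters. It can denote any partition of the space. Conjoining each cell with $\alpha$ gives a fresh partition \emph{of} $\alpha$.

We use the following standard facts about a fixed o-minimal structure \citep{vdD,vdDM}.
\begin{itemize}
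\item The members of a definable family have uniformly boundedly many connected components.
\item Every definable set is a finite disjoint union of definable $C^2$ submanifolds.
\item For nonempty definable $X$, $\dim(\overline X\setminus X)<\dim X$.
\item A definable subset of a definable $d$-manifold has dimension $d$ exactly when it has nonempty interior there. Its boundary in the manifold has dimension less than $d$.
\end{itemize}

\section{Additive Reasoning}\label{additive}

In \S\S\ref{thresholds}--\ref{linear} we fix a graded tame predicate $R\subseteq\Delta_m$.

\subsection{Thresholds}\label{thresholds}

Given $b=(b_3,\dots,b_m)\geq0$ with $w=1-\sum b_s\geq0$, the \emph{slice} at $b$ colours each $t\in[0,w]$ by the colour of $(t,w-t,b)$. Its \emph{blocks} are the maximal intervals of constant colour, possibly single points, numbered from the left starting at $0$. The number of blocks is bounded uniformly in $b$. A \emph{threshold} is a common endpoint of two consecutive blocks. It is \emph{inner} if it lies in $(0,w)$.

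Any two points of an open face are joined within it by finitely many steps, each moving mass between just two cells. So, after renumbering the cells, some slice has an inner threshold. Among such slices choose one with the most blocks. Call it $b^*$, let its width be $w^*$, and let its blocks be $0,\dots,N$. Let $\theta$ be an inner threshold, between blocks $r$ and $r+1$.

These two blocks cannot both be points. Exchanging the first two cells reverses all slices, so we may assume that block $r+1$ is not a point. Put $\kappa=0$ if $\theta$ lies in block $r$, and $\kappa=1$ otherwise. For sufficiently small $\eta>0$ we have $3\eta<\theta<w^*-3\eta$, and
\begin{equation}\label{straddle}
\theta-\kappa d\in\text{block }r,\qquad \theta-\kappa d+d,\ \theta+d\in\text{block }r+1\qquad(0<d\leq3\eta).
\end{equation}

A \emph{frame} is a partition $(W,\pi_3,\dots,\pi_m)$. For $X$ entailing $W$, let $\rho_i(X)$ be the literal saying that $(X,W\wedge\neg X,\pi_3,\dots,\pi_m)$ has the colour of block $i$ of $b^*$. A \emph{ladder} is a sequence $C_0,\dots,C_N$ of formulas, each entailing the next, with $C_N$ entailing $W$. Put
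\[
\Lad(C_0,\dots,C_N)\;=\;\rho_0(\bot)\wedge\rho_N(W)\wedge\bigwedge_{i=0}^N\rho_i(C_i).
\]

\begin{lemma}\label{ladder}
If $\Lad(C)$ and $\Lad(C')$ hold in a model, for two ladders in the same frame, then $\prob(C_r)<\prob(C'_{r+1})$.
\end{lemma}
\begin{proof}
Consider the slice at $(\prob(\pi_3),\dots,\prob(\pi_m))$, with blocks $0,\dots,N'$. The numbers $\prob(C_i)$ are nondecreasing and alternate in colour, so $N'\geq N$. The colours of the two endpoints give $N'\equiv N\pmod2$. If $N'>N$, then $N'\geq3$, so the threshold between blocks $1$ and $2$ is inner. This contradicts the choice of $b^*$. Hence $N'=N$, and both $\prob(C_i)$ and $\prob(C'_i)$ lie in block $i$ of this slice.
\end{proof}

For $X$ entailing $W$, let $\Blk_i(X)$ be $\Lad(C)$, where $C_i=X$ and, with new letters $B_l$,
\[
C_l=X\wedge B_l\wedge\dots\wedge B_{i-1}\quad(l<i),\qquad C_l=X\vee\big(W\wedge(B_{i+1}\vee\dots\vee B_l)\big)\quad(l>i).
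\]
In Lebesgue space, if the frame has probabilities $(w^*,b^*)$ and $\prob(X)$ lies in block $i$, then the new letters can be chosen to make $\Blk_i(X)$ true.

\subsection{Strict Linear Inequalities}\label{linear}

\begin{lemma}\label{less}
$R$ captures $x<y$.
\end{lemma}
\begin{proof}
Fix an integer $n\geq1/\eta$. Take fresh partitions $(A_l)_{l\leq n}$ of $A$ and $(B_l)_{l\leq n}$ of $B$. For each $l$, take a fresh partition $(\sigma_2,\dots,\sigma_m)$ of $\neg(A_l\vee B_l)$, and use the frame $(A_l\vee B_l\vee\sigma_2,\sigma_3,\dots,\sigma_m)$. Let $G_l$ be the conjunction of $\sigma_2$ with a new letter. Assert
\[
\Blk_r(G_l\vee A_l)\wedge\Blk_{r+1}(G_l\vee B_l).
\]
By Lemma~\ref{ladder} this implies $\prob(A_l)<\prob(B_l)$. Summing over $l$ gives $\prob(A)<\prob(B)$.

Conversely, suppose $x=\prob(A)<\prob(B)=y$. Split both events into $n$ equal parts, and put $d=(y-x)/n$ and $z=\theta-\kappa d-x/n$. Then $z>0$ and $z+\prob(A_l\vee B_l)\leq\theta+2\eta<w^*$. So we can give each frame the probabilities $(w^*,b^*)$ and arrange $\prob(G_l)=z$. Now apply \eqref{straddle}.
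\end{proof}

\begin{proposition}\label{lin}
$R$ captures every strict linear inequality with rational coefficients.
\end{proposition}
\begin{proof}
Clear denominators, repeat terms, and use $\prob(\neg A)=1-\prob(A)$. The inequality becomes $\sum_{i=1}^p\prob(\alpha_i)<q$ with $q$ an integer. Adding the term $\prob(\bot)$ ensures $p\geq1$. If $q\leq0$, use $\prob(\bot)<\prob(\bot)$.

Otherwise take a fresh partition $(\alpha_{ij})_{j\leq q}$ of each $\alpha_i$, and for each $j\leq q$ a fresh partition $(\beta_{ij})_{i\leq p}$ of $\top$. Assert $\prob(\alpha_{ij})<\prob(\beta_{ij})$ for all $i,j$, using Lemma~\ref{less}. Summing gives the inequality. Conversely, if $s=\sum_i\prob(\alpha_i)<q$, take $\prob(\alpha_{ij})=\prob(\alpha_i)/q$ and $\prob(\beta_{ij})=\prob(\alpha_i)/q+(1-s/q)/p$.
\end{proof}

\subsection{Finite Axiomatizability}

The obstruction will be a family of $2n$ events, of which exactly $n$ always occur. They cannot all have probability below $1/2$, but any $2n-1$ of them can. We arrange that no single atom can tell which event is the exception, apart from boundedly many candidates.

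Let $\Sigma$ be the set of $n$-element subsets of $\{1,\dots,2n\}$. Define $y_v\colon\Sigma\to\{0,1\}$ by $y_v(\omega)=1$ iff $v\in\omega$. These functions sum to the constant $n$. They are linearly independent: if $\sum c_vy_v=0$, exchanging elements shows that all $c_v$ are equal, and hence zero.

\begin{lemma}\label{few}
Let $V$ be a linear space of functions on $\Sigma$, each taking at most $L$ values. There is a set of fewer than $2L$ \emph{exceptional} indices such that, whenever $\sum c_vy_v\in V$, the coefficients $c_v$ at all other indices are equal.
\end{lemma}
\begin{proof}
These coefficient vectors form a real vector space, which is not a finite union of proper subspaces. So one such vector $c$ separates every pair of indices that any of them separates. Take a maximal family of disjoint pairs $(v_i,v_i')$, $i\leq p$, with $c_{v_i}<c_{v_i'}$. By maximality, $c$ is constant outside these pairs. Start with an $\omega$ containing every $v_i$ and no $v_i'$, and exchange the pairs one at a time. The function $\sum c_vy_v$ takes $p+1$ increasing values, so $p<L$.
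\end{proof}

\begin{proof}[Proof of Theorem~\ref{axioms}]
Suppose first that $R\in\Gamma$ is graded, and fix $K$. We construct an unsatisfiable formula $\chi$ and a truth assignment to atoms that satisfies both $\chi$ and every validity with at most $K$ atoms.

\emph{The formula.} From new letters build a frame, a formula $X^*$ entailing $W$, and a chain
\[
C_0,\dots,C_{r-1},E,F,C_{r+1},\dots,C_N,W
\]
in which each formula entails the next and which is otherwise unconstrained. Let $\psi$ be the conjunction of $\Blk_{r+1}(X^*)$ with a formula capturing $2\prob(X^*)<\prob(E)+\prob(F)$. Call the letters used so far \emph{shared}. Their number $l$ is fixed. Let $k$ be the largest arity in $\Gamma$, and put $L=2^{k2^l}$ and $n=LK+1$.

Take a fresh partition $(\tau_\omega)_{\omega\in\Sigma}$, and define
\[
X_v=E\vee\Big(F\wedge\bigvee_{\omega\ni v}\tau_\omega\Big),\qquad
\chi=\psi\wedge\bigwedge_{v=1}^{2n}\Lad(C_0,\dots,C_{r-1},X_v,C_{r+1},\dots,C_N).
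\]
In every model the average of the $\prob(X_v)$ is $(\prob(E)+\prob(F))/2$. By $\psi$, this exceeds $\prob(X^*)$. By Lemma~\ref{ladder}, each $\prob(X_v)$ is less than $\prob(X^*)$. So $\chi$ is unsatisfiable.

\emph{Models with one defect.} Choose a point in each block $i<r$, and shrink $\eta$ so that these points lie below $\theta-\eta$. For small $\varepsilon>0$ there is a distribution $\mu_\varepsilon$ on the shared letters that satisfies $\psi$, gives the frame probabilities $(w^*,b^*)$, puts each $\prob(C_i)$ in block $i$, and has
\[
\prob(E)=\theta-\eta+2\varepsilon,\qquad\prob(F)=\theta+\eta+2\varepsilon,\qquad\prob(X^*)=\theta+\varepsilon.
\]
Put $\gamma=(2+\kappa)/(2\eta)$. For each index $u$ choose $g_u\in\R^\Sigma$ with $\langle g_u,y_v\rangle=-\gamma$ for $v\neq u$, and $\langle g_u,y_u\rangle=(2n-1)\gamma$. The entries of $g_u$ then sum to zero.

Let $Q$ be a small ball about the uniform distribution in the affine space $\{q:\langle q,y_v\rangle=1/2\text{ for all }v\}$. For $q\in Q$ and small $\varepsilon$, define the product model
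\[
\mathfrak M_u=\mu_\varepsilon\otimes(q+\varepsilon g_u).
\]
Here each $\omega\in\Sigma$ carries a fixed assignment making $\tau_\omega$ true, and all unused letters are false. For $v\neq u$ we get $\prob(X_v)=\theta-\kappa\varepsilon$, which lies in block $r$. So each literal of $\chi$ fails in at most one of the $\mathfrak M_u$.

\emph{Hiding the defect.} Every Boolean formula denotes a subset of a finite sample space that does not depend on $\varepsilon$, $q$ or $u$. Thus there are only finitely many atoms to consider. Fix one. At each $\omega$, each of its arguments determines a set of assignments to the shared letters. Grouping the $\omega$ by these sets divides $\Sigma$ into at most $L$ classes. Let $V$ be the space of functions constant on each class. In $\mu_\varepsilon\otimes q'$, every coordinate of the law of the arguments has the form $\langle q',f\rangle$ with $f\in V$.

Let $u,u'$ be non-exceptional for $V$. Whenever $\sum c_vy_v\in V$,
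\[
\Big\langle g_u-g_{u'},\sum c_vy_v\Big\rangle=2n\gamma(c_u-c_{u'})=0.
\]
Hence some $t\in\R^\Sigma$ is orthogonal to every $y_v$ and agrees with $g_u-g_{u'}$ as a functional on $V$. It can be chosen independently of $\varepsilon$ and $q$. The atom's value in $\mathfrak M_u$ is therefore its value in $\mathfrak M_{u'}$ with $q$ replaced by $q+\varepsilon t$.

As $q$ moves along a line, the law moves affinely. By tameness, the atom's value changes a bounded number of times, with a bound depending only on $\Gamma$. By Fubini's theorem, the set of $q\in Q$ for which $\mathfrak M_u$ and $\mathfrak M_{u'}$ disagree on the atom has volume $O(\varepsilon)$. There are finitely many choices of the atom, $u$ and $u'$. So for small $\varepsilon$ some $q$ avoids all these sets.

Fix this $\varepsilon$ and $q$. Give each atom its common value in the models $\mathfrak M_u$ with $u$ non-exceptional for it. Any $K$ atoms have fewer than $2LK<2n$ exceptional indices in total, so on them the assignment agrees with an actual model. It therefore satisfies every validity with at most $K$ atoms. Each atom has at least two non-exceptional indices, so the assignment also satisfies every literal of $\chi$. The validity $\neg\chi$ is thus not a consequence of the small validities.

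\emph{The converse.} Suppose no predicate is graded. Let $\mathcal V$ be a truth assignment satisfying all validities with at most $K$ atoms, where $K$ is large in terms of $\Gamma$. It suffices to realize $\mathcal V$ on any finite set of atoms. We first find a formula $\Pos(X)$, with boundedly many atoms, saying that $X$ is non-null.

Suppose some predicate gives different colours to two vertices of its simplex. One of these vertices also differs in colour from the open edge between them. Put $\neg X$ in that vertex's cell and $X$ in the other's. One of the two resulting literals serves as $\Pos(X)$.

Otherwise each predicate has a single vertex colour. If $\mathcal V$ always assigns that colour, a point mass realizes $\mathcal V$. So suppose $\mathcal V$ assigns the other colour to $R[\pi]$. Choose an open face of that colour with support of least size $s\geq2$. Placing an $s$-cell partition $\sigma$ on this support gives a literal $\mathsf{Full}(\sigma)$, true exactly when all cells of $\sigma$ are non-null. By a validity of bounded size, $\mathcal V$ satisfies $\mathsf{Full}(\sigma)$ for some $\sigma$ obtained by merging cells of $\pi$. Let $\Pos(X)$ be the disjunction of $\mathsf{Full}(\sigma')$ over the $s$-cell partitions $\sigma'$ assembled from the pieces $\sigma_i\wedge\pm X$ whose first cell is some $\sigma_i\wedge X$. Given $\mathsf{Full}(\sigma)$, this says that $X$ is non-null.

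In both cases, validities of bounded size ensure the following under $\mathcal V$. The formula $\Pos$ respects logical equivalence, commutes with disjunction, holds of $\top$ and fails of $\bot$. Also, each atom has the value prescribed by which of its cells satisfy $\Pos$. The uniform distribution on the state descriptions satisfying $\Pos$, over the finitely many letters concerned, now realizes $\mathcal V$.
\end{proof}

\subsection{Complexity of Additive Systems}\label{addcomplexity}

The upper bounds adapt the small-model argument of \citet{FHM}.

\begin{lemma}\label{small}
Let the atoms of a formula have $p$ cells in total. For every model there is a model supported on at most $p+1$ truth assignments that gives all these cells the same probabilities.
\end{lemma}
\begin{proof}
The vector of cell probabilities is a convex combination of the vectors in $\{0,1\}^p$ given by truth assignments. Apply Carath\'eodory's theorem.
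\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) and (ii)]
Part (i) is evaluation of a Boolean formula.

For hardness in (ii), let $R$ be nonconstant and let $\alpha$ be a Boolean formula. Take fresh partitions $\xi,\zeta$ and put $\pi_s=(\alpha\wedge\zeta_s)\vee(\neg\alpha\wedge\xi_s)$. If $\alpha$ is unsatisfiable, so is $R[\xi]\wedge\neg R[\pi]$. Otherwise make $\alpha$ certain, give $\xi$ a law in $R$, and give $\zeta$ a law outside $R$.

For membership, describe each predicate by the signs of finitely many linear forms. The existence of such a description of a given shape is a first-order statement about the real field. So the coefficients can be taken real algebraic, and hence in one fixed number field. Guess the assignments of Lemma~\ref{small} and the sign of each form at each atom, and check that these signs make the formula true.

It remains to certify a linear system in the weights of the assignments, with coefficients from a fixed finite subset of the field. Replace each strict inequality $\ell>0$ by $\ell\geq s$, with a new variable $s\in[0,1]$. The system is solvable exactly when the resulting polytope has a vertex with $s>0$. Guess the equations determining this vertex, solve them, and check the result. Linear algebra and sign tests in a fixed real number field take polynomial time.
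\end{proof}

\section{Multiplicative Reasoning}\label{mult}

Fix a tame predicate $R$ that is not semilinear. Its trace on some open face is not semilinear. We restrict attention to that face by putting $\bot$ in the other cells. Dropping one coordinate, we identify the face with
\[
O=\Big\{x\in\R^D:x_s>0\text{ for all }s,\ \sum x_s<1\Big\},
\]
and regard $R$ as a subset of $O$. Distances are taken in the maximum norm.

\subsection{Detecting Curvature}

Proposition~\ref{lin} gives only strict inequalities, which cannot confine a point to a lower-dimensional set. However, Boolean structure supplies certain exact identities between probabilities. The following configuration uses only those identities.

\begin{definition}
An \emph{$n$-arc} of colour $\mathsf c$ in $K\subseteq O$ is a sequence $m_1,\dots,m_n\in K$ of points of colour $\mathsf c$ such that, for all $a<c<b$, the point $m_a-m_c+m_b$ lies in $K$ and has the other colour.
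\end{definition}

\begin{lemma}\label{ramsey}
For each finite set $H$ of affine functions there is an $n$ with the following property. If the colour on $K$ is determined by the signs of the members of $H$, then $K$ contains no $n$-arc.
\end{lemma}
\begin{proof}
Given an arc, label each pair $a<b$ by the signs of $\ell(m_a)$, $\ell(m_b)$ and $\ell(m_b)-\ell(m_a)$, for all $\ell\in H$. If $n$ is large, Ramsey's theorem gives $a<c<b$ whose three pairs have the same label. For each $\ell$, the values $\ell(m_a),\ell(m_c),\ell(m_b)$ are then monotone and of one sign. So $\ell(m_a-m_c+m_b)$ lies between $\ell(m_a)$ and $\ell(m_b)$, and has that sign too. Thus $m_a-m_c+m_b$ has the colour of $m_a$, a contradiction.
\end{proof}

\begin{lemma}\label{geometry}
After permuting coordinates, there are an open box $U=Y\times Y'\subseteq O$ with rational corners, where $Y\subseteq\R^d$ and $1\leq d<D$, and a $C^2$ map $g\colon Y\to Y'$ whose graph $M$ has the following properties.
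\begin{enumerate}
\item[(a)] For some coordinate $j>d$ and some $u\in\Q^d$, the function $g_j$ is Lipschitz and $\partial_u^2g_j$ vanishes nowhere on $Y$.
\item[(b)] For some $n$, every convex subset of $U$ containing an $n$-arc meets $M$.
\item[(c)] For this $n$ and some colour $\mathsf c$, every neighbourhood of every point of $M$ contains an $n$-arc of colour $\mathsf c$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Removing the linear part.} A finite set $H$ of affine functions divides $O$, according to signs, into \emph{regions}. Each region is convex and open in its affine hull. Let $Z(H)$ be the union, over regions $F$, of the boundary of $R\cap F$ in $F$. This set is definable, and it can only shrink when $H$ grows. It is never empty, since otherwise $R$ would be a union of regions. Choose $H$ to minimize $d=\dim Z(H)$, and write $Z=Z(H)$.

Decompose $Z$ into finitely many $C^2$ manifolds. From each $d$-dimensional piece remove the closures of the other pieces, and let $Z_1$ be the union of what remains. Then $Z_1$ is a $d$-manifold, open in $Z$, and $\dim(Z\setminus Z_1)<d$.

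For $x\in Z_1$, let $\mathcal A(x)$ be the affine hull of every sufficiently small neighbourhood of $x$ in $Z$. For $x'$ near $x$ we have $\mathcal A(x')\subseteq\mathcal A(x)$. Thus $\mathcal A$ is locally constant wherever its dimension has a local minimum. The definable set $Z_2$ on which $\mathcal A$ is locally constant is therefore open and dense in $Z_1$, so $\dim(Z\setminus Z_2)<d$. As $Z_2$ has finitely many components, $\mathcal A$ takes finitely many values on it. Add equations for these affine subspaces to $H$, obtaining $H'$.

By minimality, $Z(H')\subseteq Z$ still has dimension $d$. So it contains a nonempty open subset $M$ of $Z_2$. Shrink $M$ so that its colour is constant and all its nonempty open subsets have the same affine hull $\mathcal A$. A member of $H'$ that is not identically zero on $\mathcal A$ is not identically zero on any such subset. Shrinking again, we may assume that each member of $H'$ has constant sign on $M$, and vanishes there only if it vanishes on $\mathcal A$.

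Then $M$ lies in one region $F$ of $H'$, and $F$ is open in $\mathcal A$. Since $M$ lies in the boundary of $R\cap F$ in $F$, we have $d<\dim\mathcal A$. In particular $1\leq d<D$, and no open piece of $M$ lies in a $d$-dimensional affine subspace.

\emph{Proof of (a) and (b).} Choose a small rational box $U=Y\times Y'\subseteq O$ such that $\mathcal A\cap U\subseteq F$ and $Z\cap U=M\cap U$ is the graph of a $C^2$ map $g\colon Y\to Y'$. Some component $g_j$ has a nonzero Hessian somewhere. Choosing $u$ and shrinking $Y$ gives (a). From now on $M$ denotes this graph, so that $Z(H')\cap U=M$.

If a convex set $K\subseteq U$ misses $M$, then its intersection with each region of $H'$ is connected and contains no boundary point of $R$ in that region. So the colour on $K$ is determined by the signs of $H'$. Lemma~\ref{ramsey} gives (b).

\emph{Proof of (c).} Fix $y\in Y$ and a small $\tau>0$, and put $m_a=(y+a\tau u,\,g(y+a\tau u))$. For $a<c<b$, the point $m_a-m_c+m_b$ lies in $\mathcal A\cap U$, near $(y,g(y))$. Its first $d$ coordinates are $y+(a-c+b)\tau u$. By strict convexity or concavity along $u$, its $j$th coordinate differs from $g_j(y+(a-c+b)\tau u)$ by a nonzero amount, with the sign of $\partial_u^2g_j$. In particular it is not in $M$.

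Recall that $M$ is the boundary of $R$ in $\mathcal A\cap U$. If $\dim\mathcal A\geq d+2$, then $(\mathcal A\cap U)\setminus M$ is connected. It has one colour, and $M$ has the other. So the $m_a$ form an arc.

If $\dim\mathcal A=d+1$, then $(x_1,\dots,x_d,x_j)$ are affine coordinates on $\mathcal A$, because $g_j$ is not affine. The set $(\mathcal A\cap U)\setminus M$ has two components, given by the sign of $x_j-g_j(x_1,\dots,x_d)$, and each has one colour. All the points $m_a-m_c+m_b$ lie in one component $S$, which does not depend on $y$. If $M$ and $S$ differ in colour, the $m_a$ form an arc. Otherwise the second component has the colour opposite to $S$. Translate all the $m_a$ into that component by one small vector parallel to $\mathcal A$. The points $m_a-m_c+m_b$ move by the same vector and stay in $S$, so we again have an arc. In each case its colour does not depend on $y$.
\end{proof}

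\begin{lemma}\label{near}
$R$ captures a condition $\mathsf{Near}(z,e)$ on $[0,1]^D\times[0,1]$ with two properties. It implies that $e>0$ and that some point of $M$ is within distance $e$ of $z$. For each $z\in M$, it holds for all sufficiently small $e>0$.
\end{lemma}
\begin{proof}
Take a fresh partition $\iota$ with $n$ cells, and fresh partitions $\xi,\zeta$ with $D+1$ cells. For $T\subseteq\{1,\dots,n\}$, let $\iota_T=\bigvee_{i\in T}\iota_i$, and define a partition by
\[
\pi^T_s=(\iota_T\wedge\zeta_s)\vee(\neg\iota_T\wedge\xi_s).
\]
Let $p^T\in\R^D$ list the probabilities of its first $D$ cells. In every model,
\[
p^T=p^\varnothing+\sum_{i\in T}v_i,\qquad (v_i)_s=\prob(\iota_i\wedge\zeta_s)-\prob(\iota_i\wedge\xi_s).
\]
So if $m_a=p^{\{1,\dots,a\}}$, then $m_a-m_c+m_b$ is exactly $p^T$ for $T=\{1,\dots,a\}\cup\{c+1,\dots,b\}$.

We can therefore assert, by $R$-literals, the colours required of an $n$-arc of colour $\mathsf c$. By Proposition~\ref{lin}, we can also assert that all these points lie in the open cube of radius $e$ about $z$, and that the closure of this cube lies in $U$. Let $\mathsf{Near}(z,e)$ say that some distribution of $\iota,\xi,\zeta$ meets these requirements. This condition is captured, and Lemma~\ref{geometry}(b) gives the first property.

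For the second, use Lemma~\ref{geometry}(c) to choose an arc very close to $z$. Put $v_1=0$ and $v_i=m_i-m_{i-1}$ for $i>1$. Make $\iota$ uniform, and let $\xi$ be independent of $\iota$ with law $m_1$. Conditional on $\iota_i$, give $\zeta$ the law $m_1+nv_i$, which lies in $O$ if the arc is small enough. Then $p^{\{1,\dots,a\}}=m_a$ for every $a$.
\end{proof}

Choose a rational $y_0\in Y$, and rescale $u$ so that $y_0+tu\in Y$ for $0\leq t\leq1$. Put $h(t)=g_j(y_0+tu)$. Then $h\colon[0,1]\to(0,1)$ is $C^2$, and $h''$ vanishes nowhere.

\begin{proposition}\label{curve}
For rational affine functions $\ell_0,\dots,\ell_p$ and rationals $c_1,\dots,c_p$, the predicate $R$ captures
\[
0<\ell_i(x)<1\quad(1\leq i\leq p),\qquad\ell_0(x)+\sum_{i=1}^pc_i\,h(\ell_i(x))>0.
\]
\end{proposition}
\begin{proof}
Let $\Lambda$ be a Lipschitz constant for $g_j$, and fix an integer $C\geq(1+2\Lambda)\sum|c_i|$. Besides $0<\ell_i(x)<1$, assert that there exist $e,z^1,\dots,z^p$ such that
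\[
\mathsf{Near}(z^i,e),\qquad\big|(z^i_1,\dots,z^i_d)-y_0-\ell_i(x)u\big|<e,\qquad\ell_0(x)+\sum c_iz^i_j>Ce.
\]
The first two conditions give $|z^i_j-h(\ell_i(x))|\leq(1+2\Lambda)e$, so the third gives the required inequality. Conversely, let $z^i$ be the point of $M$ over $y_0+\ell_i(x)u$, and take $e$ small.
\end{proof}

\subsection{Polynomial Inequalities}

Choose rationals $c,c'$ such that $f(t)=c\,h(t)+c't$ satisfies $f''>0$, $f'(1/4)<0$ and $f'(3/4)>1$. Then $\phi=f'$ maps an open interval $J\subseteq(1/4,3/4)$ homeomorphically onto $(0,1)$. We let a probability $t\in J$ stand for the number $\phi(t)$.

\begin{proposition}\label{poly}
For each integer polynomial $p$, the predicate $R$ captures
\[
\{t\in J^n:p(\phi(t_1),\dots,\phi(t_n))>0\}.
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{curve}, $R$ captures the following conditions, each taken together with $1/4<t<3/4$, $0<a<1/4$ and $b>0$:
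\[
\mathsf{Up}(t,a,b)\colon\ b>f(t+a)-f(t),\qquad\mathsf{Low}(t,a,b)\colon\ b<f(t)-f(t-a).
\]
By convexity, $\mathsf{Up}$ implies $b>\phi(t)a$, and $\mathsf{Low}$ implies $b<\phi(t)a$. Conversely, fix $t\in J$ and a ratio $\lambda$. For all sufficiently small $a>0$, the condition $\mathsf{Up}(t,a,\lambda a)$ holds if $\lambda>\phi(t)$, and $\mathsf{Low}(t,a,\lambda a)$ holds if $0<\lambda<\phi(t)$. In particular $t\in J$ is captured, by
\[
\exists a,b,b'\ \big(\mathsf{Low}(t,a,b)\wedge\mathsf{Up}(t,a,b')\wedge b'<a\big).
\]

Write $p=p^+-p^-$, where $p^\pm$ are sums of monomials with coefficient one, repetitions allowed. Assert $t\in J^n$, and introduce one variable $a>0$. For each monomial $x_{i_1}\cdots x_{i_s}$ of $p^+$, introduce a chain $a=a_0,a_1,\dots,a_s$ with $\mathsf{Low}(t_{i_l},a_{l-1},a_l)$ for $1\leq l\leq s$. For each monomial of $p^-$, introduce such a chain using $\mathsf{Up}$. Finally, assert that the last terms of the lower chains have a larger sum than the last terms of the upper chains.

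The first sum is at most $a\,p^+(\phi(t))$ and the second is at least $a\,p^-(\phi(t))$. So these conditions imply $p(\phi(t))>0$. Conversely, if $p(\phi(t))>0$, fix ratios $a_l/a_{l-1}$ on the appropriate sides of the numbers $\phi(t_{i_l})$, close enough to preserve the strict inequality. Then take $a$ small.
\end{proof}

When $R$ is semialgebraic, the coding by $\phi$ can be removed. We use the finiteness theorem \citep[Theorem 2.7.2]{BCR}: over a real closed field, every open semialgebraic set is a finite union of finite intersections of sets $\{p>0\}$. We apply it over the real algebraic numbers and transfer the result to $\R$.

\begin{proof}[Proof of Theorem~\ref{express}]
A captured set is a linear image of the set of distributions satisfying $\Phi$. So it is semilinear if $R$ is, and semialgebraic if $R$ is. This proves the second assertion.

Now let $R$ be semialgebraic and not semilinear. Proposition~\ref{curve} captures $\{(t,w):0<t<1,\ h(t)<w\leq1\}$. Hence $h$ and $\phi$ are semialgebraic on $(0,1)$.

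Call $S\subseteq(0,1)^n$ \emph{coded} if its coordinatewise preimage under $\phi$ is captured. Coded sets include those given by strict rational polynomial inequalities, and they are closed under intersection and projection. We claim that every open semialgebraic $S\subseteq(0,1)^n$ is coded. By the finiteness theorem and distributivity, $S$ is given by a conjunction of disjunctions of strict inequalities. Disjunctions can be removed by repeated use of
\[
p>0\ \vee\ p'>0\iff\exists\lambda\in(0,1)\ \ \lambda p+(1-\lambda)p'>0.
\]
To remove algebraic coefficients, write $p(x)=\tilde p(x,\alpha)$ with $\tilde p$ rational and $\alpha\in(0,1)$ algebraic. Let $\mu$ be the minimal polynomial of $\alpha$, and let $I\subseteq(0,1)$ be a rational open interval containing $\alpha$ and no other root of $\mu$. Let $C$ be an integer Lipschitz constant for $\tilde p$ on the unit cube. Then $p(x)>0$ exactly when there are $s<s'$ in $I$ with $\mu(s)\mu(s')<0$ and $\tilde p(x,s)>C(s'-s)$. This proves the claim. As $\phi$ is a semialgebraic homeomorphism, every open semialgebraic subset of a power of $J$ is captured.

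Finally, let $S$ be semialgebraic and open in $[0,1]^n$. Choose an increasing rational affine map $\ell\colon[0,1]\to J$, acting coordinatewise. Let $\tilde S$ consist of the pairs $(t,t')\in J^{2n}$ such that $t_i<t_i'$ for all $i$ and the box $\prod[t_i,t_i']$ misses the compact set $\ell([0,1]^n\setminus S)$. This set is open and semialgebraic, so it is captured. We have $x\in S$ exactly when some $(t,t')\in\tilde S$ satisfies $t_i<\ell(x_i)<t_i'$ for all $i$. Proposition~\ref{lin} completes the proof.
\end{proof}

\subsection{Complexity of Multiplicative Systems}

In the \emph{simple order type problem} we are given a sign for each triple $i<j<k\leq n$. We must decide whether there are points $P_1,\dots,P_n$ in the plane for which each determinant $\det(P_j-P_i,P_k-P_i)$ is nonzero and has the given sign. This problem is $\ER$-complete (\citealp{Mnev,Shor}; see \citealp{Matousek}).

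\begin{proof}[Proof of Theorem~\ref{main}(iii) and the tame lower bound]
Let $R$ be tame and not semilinear. Proposition~\ref{poly} gives two fixed conjunctions of $R$-literals. They capture the six-tuples in $J^6$ whose images under $\phi$ form a positively, respectively negatively, oriented triple of points.

Given an instance of the order type problem, take two letters for each point. For each triple take a copy of the appropriate conjunction, with its own auxiliary letters. This takes polynomial time. Any model of the resulting formula yields a realization through $\phi$. Conversely, any realization can be scaled and translated into $(0,1)^2$, and then Definition~\ref{capture}(b) yields a model.

For membership when $\Gamma$ is semialgebraic, guess the assignments of Lemma~\ref{small}. The existence of suitable weights is then an existential sentence over the reals, of polynomial size. The class $\ER$ is closed under such nondeterministic polynomial-time reductions \citep{tenCate}.
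\end{proof}

\section{Summary: The Divide Is Exhaustive}\label{summary}

To place a logic in the classification, one only has to inspect the shape of its predicates.
\begin{itemize}
\item \emph{Independence alone} is $\ER$-complete, since it is the curved quadric $x_1x_4=x_2x_3$ in $\Delta_4$. The same holds for \emph{confirmation alone}, $\prob(\alpha\wedge\beta)>\prob(\alpha)\prob(\beta)$. The equality statements used by \citet{IIMM} are unnecessary.
\item The comparison of $\prob(\alpha\mid\beta)$ with $\prob(\beta\mid\alpha)$ is only $\NP$-complete. Its cross-multiplied form says that $\prob(\alpha\wedge\beta)=0$ or $\prob(\alpha)\geq\prob(\beta)$, which is semilinear.
\item Comparison of mutual information between pairs of events is $\ER$-hard. It is tame because the real exponential field is o-minimal \citep{Wilkie}, and on one face it reduces to independence.
\item None of $\Lang_{\rm cond}$, $\Lang_{\rm ind}$, $\Lang_{\rm confirm}$ and $\Lang_{\rm quad}$ is finitely axiomatizable, since each contains a graded predicate. The case of $\Lang_{\rm cond}$ is the conjecture of \citet{IIMM}.
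\end{itemize}

\section{Conclusion and Open Questions}\label{open}

For finite semialgebraic vocabularies, semilinearity is exactly the line between the additive and the multiplicative systems.

Some regularity hypothesis is needed for the lower bound, unless $\NP=\ER$. The predicate `$\prob(\alpha)$ is rational' is not semilinear, yet its logic is in $\NP$. To see this, guess a small support and the truth values of the atoms. These can be realized exactly when no sum of weights required to be irrational lies in the rational span of the total weight and the sums required to be rational. For sufficiency, perturb the uniform weights generically while keeping the latter sums fixed.

We leave three questions open.
\begin{itemize}
\item Our proofs use both a predicate and its negation. Without negation the picture changes: every conjunction of independence statements is satisfied by a point mass. What is the classification for negation-free languages?
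\item For tame predicates that are not semialgebraic we have proved only a lower bound. Which of the logics built from entropy or mutual information are decidable?
\item Theorem~\ref{axioms} rules out a finite axiomatization of $\Lang_{\rm cond}$, but does not decide whether Domotor's infinite list of axioms, discussed by \citet[\S4.2]{IIMM}, is adequate.
\end{itemize}

\end{document}
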